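# Exact block model for the XY-type Landau-Ginzburg-Wilson Hamiltonian with an inhomogeneous temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reduce the XY-type Landau-Ginzburg-Wilson Hamiltonian with an inhomogeneous temperature, in up to three dimensions, to a function of the block phases. For weakly linked blocks we prove that this function is a ferromagnetic random-bond XY Hamiltonian at all angles, with a relative error independent of the number of blocks. Its critical points are exactly the saddle point solutions of block type, and the numbers of unstable modes agree. The agreement between the domain wall and Gauss couplings follows, with an error bound of optimal order.

## I. Introduction

Disordered systems often order locally before they order globally. Examples are the nanoscale pairing regions in cuprates [1] and the pseudogap state of disordered NbN films [2]. Such regions are commonly pictured as large spins joined by weak links.

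Wu studied this picture for the Landau-Ginzburg-Wilson (LGW) Hamiltonian with random temperature [3,4]. In the domain wall (DW) method, the couplings between blocks are read off from the free energies of real saddle point solutions. In the Gauss approximation they are obtained from the lowest transverse modes. Reference [3] found numerically, for up to 18 blocks in one and two dimensions, that the two methods nearly agree, and inferred an XY model. That evidence concerns phase differences close to 0 or π and comes without an error bound.

Rigorous results exist in related settings. These include Josephson relations for thin junctions [5,6], lattice equations for periodic potentials [7], reductions for finitely many wells [8], and the coding of real solutions in one dimension [9]. We know of none that controls the free energy at all angles for a disordered system of arbitrary size. For weakly linked blocks we prove the following.

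(1) The free energy at given block phases is an XY Hamiltonian, with couplings determined by a linear problem. The relative error, in the energy and in its second derivatives, is uniform in the angles and in the volume.

(2) The reduction is exact for saddle point solutions, including complex ones, and it preserves the number of unstable modes.

(3) For arbitrarily placed wells, separated by at least $R$ in a barrier $t\ge\kappa^2$, the error is $O(Re^{-\kappa R})$. This order is attained in a chain, where we find the leading difference between the DW and Gauss couplings.

Several ingredients are classical. Division by the ground state is due to Lassoued and Mironescu [10], and the resulting phase stiffness appears in [4]. Harmonic interpolation across a weak link goes back to Aslamazov and Larkin [11]. Capacities serve as couplings in metastability theory [12]. The elimination scheme is of Lyapunov-Schmidt type, and we make it uniform in the volume with a Doeblin minorization. Standard elliptic estimates are taken from [13].

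Section II defines the model and states the theorem, and Section III proves it. Section IV compares the couplings. Section V verifies the hypothesis for random wells, Section VI treats the chain, and Section VII is a summary.

## II. The model

Let $\Omega$ be a flat torus of dimension $d\le3$, and let $t$ be a bounded function on it. We write the order parameter as a complex number, with $z\cdot z'=\mathrm{Re}\,\bar zz'$ and $z\times z'=\mathrm{Im}\,\bar zz'$. The Hamiltonian and the saddle point equation are

$$H(\phi)=\int\Big[\tfrac12|\nabla\phi|^2+\tfrac12t|\phi|^2+\tfrac14|\phi|^4\Big]dx,\qquad -\Delta\phi+(t+|\phi|^2)\phi=0.\tag{1}$$

Assume that $-\Delta+t$ has a negative eigenvalue. There is then a unique positive solution $\psi$ [14], with free energy $F_0$. Put $\psi_*=\max\psi$ and

$$d\mu=\psi^4dx,\qquad a(u,y)=\int\psi^2\,\nabla u\cdot\nabla y\,dx,\qquad \mathcal L=-\psi^{-4}\nabla\cdot\psi^2\nabla .$$

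Substituting $\phi=\psi u$ and integrating by parts gives

$$H(\psi u)-F_0=E(u)=\tfrac12a(u,u)+\int P(u)\,d\mu,\qquad P(u)=\tfrac14(1-|u|^2)^2 .$$

We use the norm $\|y\|^2=a(y,y)+2\int|y|^2d\mu$.

Choose disjoint *cores* $A_1,\dots,A_N$, one for each block, with $N\ge2$. Each is the closure of a domain with $C^{1,1}$ boundary. Put $\mu_i=\mu(A_i)$, and let $m_i(u)=\mu_i^{-1}\int_{A_i}u\,d\mu$ be the core mean. With $\sigma_i=e^{i\theta_i}$, the free energy at given block phases is

$$W(\theta)=\min\{E(u):\ m_i(u)\in[0,\infty)\,\sigma_i\ \text{ for all } i\}.\tag{2}$$

The amplitude and the phase are otherwise free, also inside the cores.

Let $h_i$ equal 1 on $A_i$, vanish on the other cores, and satisfy $\mathcal Lh_i=0$ elsewhere. These functions are Lipschitz and nonnegative, and $\sum_ih_i=1$. For $j\ne i$, let $\nu_{ij}=\psi^2\partial_nh_j\,dS\ge0$ on $\partial A_i$, where $n$ points out of $A_i$. For numbers $z_i$ put $h_z=\sum_iz_ih_i$. Green's formula gives

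$$a(h_z,y)=\sum_{i\ne j}\int(z_i-z_j)\cdot y\,d\nu_{ij}.\tag{3}$$

The couplings are the conductances

$$K_{ij}=-a(h_i,h_j)=\nu_{ij}(\partial A_i)\ge0,\qquad k_i=\sum_{j\ne i}K_{ij}.$$

They define

$$D(z)=a(h_z,h_z)=\sum_{i<j}K_{ij}|z_i-z_j|^2,$$

$$H_{XY}(\theta)=\tfrac12D(\sigma)=\sum_{i<j}K_{ij}[1-\cos(\theta_i-\theta_j)].$$

The couplings in the normalization of [3] are $2K_{ij}$.

Two numbers measure the quality of the blocks. Let $G=(\mathcal L+2)^{-1}$, with positive symmetric kernel $G(x,x')$ relative to $\mu$. It acts on measures, a function $f$ being identified with $f\,d\mu$. Note that $G1=\frac12$. Put

$$\nu=\sum_{i\ne j}\nu_{ij},\qquad q=\sum_{i\ne j}h_ih_j,\qquad p_i(x)=2\mu_i\inf_{x'\in A_i}G(x,x'),$$

and define

$$\delta=\|G(\nu+q)\|_\infty,\qquad \gamma=\min\Big\{\inf_x\sum_ip_i(x),\ \min_i\frac{\mu_i}{\int h_i\,d\mu}\Big\}\in(0,1].\tag{4}$$

Thus $\delta$ measures the leakage between blocks and $\gamma$ their internal cohesion. Through Section IV, $c$ and $C$ denote positive constants, each an absolute number times an absolute power of $\gamma$. They have no other dependence on $t$, $\Omega$ or $N$.

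**Theorem.** *Suppose that $\delta\le c$.*

*(i) For every $\theta$, problem (2) has a unique minimizer $u_\theta$, and $\|u_\theta-h_\sigma\|_\infty\le C\delta$. The function $W$ is smooth.*

*(ii) For all $\theta$ and all $\xi\in\mathbb R^N$,*

$$|W(\theta)-H_{XY}(\theta)|\le C\delta\,H_{XY}(\theta),\tag{5}$$

$$\big|(W-H_{XY})''(\theta)[\xi,\xi]\big|\le C\delta\,D(\xi).\tag{6}$$

*(iii) The field $\psi u_\theta$ solves the saddle point equation if and only if $\theta$ is a critical point of $W$. The Hessians of $H$ and $W$ then have equally many negative eigenvalues and equally many zero eigenvalues. Every solution $\psi u$ with block phases $\theta$ and $\|u-h_\sigma\|_\infty\le c$ equals $\psi u_\theta$.*

## III. General temperature field

### A. Linear estimates

Let $T=2G$, a symmetric Markov operator. Define the local variance

$$V_z=\sum_ih_i|z_i-h_z|^2=\tfrac12\sum_{i,j}h_ih_j|z_i-z_j|^2 .$$

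It vanishes on the cores, and $V_\sigma=1-|h_\sigma|^2\le2q$.

**Lemma.** *Let $\delta\le\frac12$. Let $f\ge0$ be a bounded function, or such a function plus a bounded density on the core boundaries.*

*(a) $\int|y|^2df\le\|Gf\|_\infty\|y\|^2$.*

*(b) If all core means of $z$ vanish, then $\|Tz\|_\infty\le(1-\gamma)\|z\|_\infty$ and $\int|z|^2d\mu\le\gamma^{-1}a(z,z)$.*

*(c) If $f$ is a function, then $\int fV_z\,d\mu\le2\gamma^{-1}\|Gf\|_\infty D(z)$.*

*(d) $\int h_i\,df\le C\mu_i\|Gf\|_\infty$. Moreover $k_i\le C\delta\mu_i$ and $\int h_i(1-h_i)\,d\mu\le C\delta\mu_i$.*

*Proof.* (a) Test the equation for $\zeta=Gf$ with $|y|^2/\zeta$. Since $\nabla\zeta\cdot\nabla(|y|^2/\zeta)\le|\nabla y|^2$, we get $\int|y|^2\zeta^{-1}df\le\|y\|^2$.

(b) The operator $T'z=Tz-\sum_ip_i\,m_i(z)$ has a nonnegative kernel. Its row integrals are at most $1-\gamma$ and its column integrals at most 1. For the given $z$ we have $Tz=T'z$, which proves the first bound. The Schur test gives $\|Tz\|_{L^2(\mu)}\le\sqrt{1-\gamma}\,\|z\|_{L^2(\mu)}$. Since $1-T\le\mathcal L/2$,

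$$\tfrac\gamma2\int|z|^2d\mu\le\int z\cdot(1-T)z\,d\mu\le\tfrac12a(z,z).$$

(c) Let $\zeta\ge0$ vanish on the cores and solve $\mathcal L\zeta=f$ outside them. Its normal derivative out of each core is nonnegative, so $\mathcal L\zeta\le f$ weakly on $\Omega$. Hence $\zeta\le Gf+T\zeta$, and (b) gives $\|\zeta\|_\infty\le\gamma^{-1}\|Gf\|_\infty$. Outside the cores, $-\nabla\cdot\psi^2\nabla V_z=2\psi^2|\nabla h_z|^2$. Therefore

$$\int fV_z\,d\mu=a(\zeta,V_z)=2\int\zeta\psi^2|\nabla h_z|^2dx\le2\|\zeta\|_\infty D(z).$$

(d) Test the equation for $Gf$ with $h_i$ and use (3). This gives

$$\int h_i\,df\le\|Gf\|_\infty\Big(k_i+2\int h_i\,d\mu\Big).$$

For $f=\nu$ the left side is $k_i$, so $k_i\le4\delta\int h_i\,d\mu$. The first two bounds now follow from (4). The third is (c) with $f=1$ and $z$ the $i$th unit vector. ∎

The Cauchy-Schwarz inequality and (a) also give

$$\sum_{i\ne j}|z_i-z_j|\int|y|\,d\nu_{ij}\le(2\delta D(z))^{1/2}\|y\|.\tag{7}$$

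### B. The state with given block phases

Fix $\theta$. Write $h=h_\sigma$ and

$$X_\theta=\{y\in H^1:\ \sigma_i\times m_i(y)=0\ \text{ for all } i\}.$$

For a complex source $f$ with $|f|$ as in the Lemma, we first seek $v\in X_\theta$ such that

$$a(v,y)+2\int(h\cdot v)(h\cdot y)\,d\mu=\int y\cdot df\qquad(y\in X_\theta).\tag{8}$$

If the quadratic form on the left vanishes at $v\in X_\theta$, then $v$ is a constant both parallel and perpendicular to $\sigma_1$, so $v=0$. By compactness the form is coercive, and (8) has a unique solution. With real Lagrange multipliers $\lambda_i$, it satisfies

$$(\mathcal L+2)v=2z+f+\sum_i\lambda_i\,i\sigma_i1_{A_i},\qquad z=v-(h\cdot v)h .$$

Elliptic regularity shows that $v$ is bounded. We have $|z|\le|v|$, and all core means of $z$ vanish. Part (b) therefore yields

$$\gamma\|v\|_\infty\le\|G|f|\,\|_\infty+\tfrac12\max_i|\lambda_i| .$$

To bound the multipliers, test the equation with $i\sigma_ih_i$. Using (3) and $|h\cdot i\sigma_i|\le1-h_i$, we get

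$$|\lambda_i|\mu_i\le2\|v\|_\infty\Big(k_i+\int h_i(1-h_i)\,d\mu\Big)+\int h_i\,d|f| .$$

By (d), $|\lambda_i|\le C\delta\|v\|_\infty+C\|G|f|\,\|_\infty$. For $\delta\le c$ we conclude that

$$\|v\|_\infty\le C\|G|f|\,\|_\infty .\tag{9}$$

The condition $E'(h+v)=0$ on $X_\theta$ is precisely (8) with the source

$$f(v)=-\mathcal Lh+V_\sigma(h+v)-2(h\cdot v)v-|v|^2(h+v).$$

Here $|\mathcal Lh|\le2\nu$ and $V_\sigma\le2q$. On the ball $\|v\|_\infty\le r\le1$ we thus have

$$\|G|f(v)|\,\|_\infty\le4\delta+2\|v\|_\infty^2,$$

$$\|G|f(v)-f(v')|\,\|_\infty\le C(\delta+r)\|v-v'\|_\infty .$$

By (9), solving (8) with source $f(v)$ is a contraction on a ball of radius $r=c$, once $\delta$ is small enough. Its unique fixed point obeys $\|v\|_\infty\le C\delta$. Put $u=h+v$ and $w=1-|u|^2$. Then

$$m_i(u)=r_i\sigma_i,\qquad|r_i-1|\le C\delta,\qquad\|G|w|\,\|_\infty\le C\delta.\tag{10}$$

We next show that $u$ is the global minimizer in (2). Let $u+y$ be admissible, so that $m_i(y)=b_i\sigma_i$ with $b_i\ge-r_i$. Put $\rho=|u+y|^2-|u|^2$. Since $E'(u)[y]=0$, we have the identity

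$$E(u+y)-E(u)=\tfrac12a(y,y)+\tfrac14\int\rho^2d\mu-\tfrac12\int w|y|^2d\mu.\tag{11}$$

Let $S=\sum_i\mu_ib_i^2$ and $z=y-h_{b\sigma}$. The core means of $z$ vanish, and $D(b\sigma)\le2\sum_ik_ib_i^2\le C\delta S$. By (b),

$$\int|z|^2d\mu\le Ca(y,y)+C\delta S .$$

On $A_i$ we have $|u-\sigma_i|\le C\delta$ and $b_i\ge-1-C\delta$. For small $\delta$, therefore,

$$\big||u+b_i\sigma_i|-|u|\big|=|b_i|\,\frac{2u\cdot\sigma_i+b_i}{|u+b_i\sigma_i|+|u|}\ge\frac{|b_i|}4 .$$

Also $|\rho|\ge\frac12\big||u+y|-|u|\big|$ there. Hence $|b_i|\le8|\rho|+4|z|$ on $A_i$. Squaring, integrating and absorbing the term $C\delta S$ gives

$$S\le C\Big[a(y,y)+\int\rho^2d\mu\Big].$$

Since $\int|h_{b\sigma}|^2d\mu\le\sum_ib_i^2\int h_i\,d\mu\le CS$, the same bound holds for $\|y\|^2$. By (a) and (10), the last term of (11) is at most $C\delta\|y\|^2$ in size. Thus

$$E(u+y)-E(u)\ge c\|y\|^2.\tag{12}$$

This proves that $u=u_\theta$ is the unique minimizer. Scaling $y$ to zero shows that $E''(u)\ge c\|\cdot\|^2$ on $X_\theta$. Since $\|v\|_\infty\le C\delta$, the same holds, with a smaller $c$, on the whole segment from $h$ to $u$.

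### C. The free energy at arbitrary angles

Taylor's formula on that segment gives $E(u)\ge E(h)+E'(h)[v]+c\|v\|^2$. The field $h$ is admissible, and $E(h)=H_{XY}+\frac14\int V_\sigma^2\,d\mu$. Hence

$$0\le H_{XY}+\tfrac14\int V_\sigma^2\,d\mu-W\le C\|E'(h)\|_*^2,\tag{13}$$

where $\|\cdot\|_*$ is the dual norm and

$$E'(h)[y]=a(h,y)-\int V_\sigma\,h\cdot y\,d\mu .$$

By (c), $\int V_\sigma^2\,d\mu\le2\int qV_\sigma\,d\mu\le C\delta D(\sigma)$. Together with (3) and (7), this gives $\|E'(h)\|_*^2\le C\delta D(\sigma)$. Equation (5) follows.

### D. Expansion around an arbitrary state

For real $\xi$ put $\alpha=h_\xi$, and consider

$$(\xi,v)\mapsto h_{\sigma e^{i\xi}}+e^{i\alpha}v,\qquad v\in X_\theta.\tag{14}$$

At fixed $\xi$, this maps $X_\theta$ onto $X_{\theta+\xi}$. It is a smooth chart of $H^1$ near $u_\theta$, because $\alpha$ is Lipschitz and all $r_i>0$. The functional $E$ is smooth on $H^1$ for $d\le3$.

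The trial state $e^{i\alpha}u_\theta$ changes the energy by $O(|\xi|)$. So $W$ is continuous, and by (12) $u_\theta$ is continuous in $\theta$. The implicit function theorem now shows that $u_\theta$ and $W$ are smooth, which completes (i).

Differentiation gives $\partial_iW=\lambda_i\mu_ir_i$. Thus $\theta$ is critical exactly when all multipliers vanish, that is, when (1) holds. In the chart (14), the Hessian of $E$ is positive in $v$, and its Schur complement is $W''$. This gives the count of negative and zero eigenvalues. The last claim of (iii) is the uniqueness of the fixed point in Section III B.

It remains to prove (6). Replace $\xi$ by $s\xi$ in (14), and let $\mathcal F(s,v)$ be the energy minus $H_{XY}(\theta+s\xi)$. By (3) and rotation invariance,

$$\mathcal F=\sum_{i\ne j}\int\big(\sigma_i-e^{is(\xi_j-\xi_i)}\sigma_j\big)\cdot v\,d\nu_{ij}+\tfrac12\int\psi^2|\nabla v+isv\nabla\alpha|^2dx+\int P(g_s+v)\,d\mu,$$

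where $g_s=\sum_jh_j\sigma_je^{is(\xi_j-\alpha)}$. At $s=0$ and the minimizing $v$,

$$(W-H_{XY})''[\xi,\xi]=\mathcal F_{ss}-\langle\mathcal F_{sv},\mathcal F_{vv}^{-1}\mathcal F_{sv}\rangle.\tag{15}$$

Since $\sum_jh_j(\xi_j-\alpha)=0$, we may write $\dot g_0=i\sum_jh_j(\sigma_j-h)(\xi_j-\alpha)$. Therefore

$$|\dot g_0|^2\le V_\sigma V_\xi\le2qV_\xi,\qquad|\ddot g_0|\le V_\xi .$$

Also $|P'(u)|\le2|w|$ and $|P''(u)|\le C$. Estimating the three terms in order, and using (c) and (10), we find

$$|\mathcal F_{ss}|\le2\|v\|_\infty D(\xi)+\|v\|_\infty^2D(\xi)+C\int(q+|w|)V_\xi\,d\mu\le C\delta D(\xi).$$

Now consider $\mathcal F_{sv}[y]$. The first term is bounded by (7). The second term is

$$\int\psi^2\nabla\alpha\cdot(y\times\nabla v+v\times\nabla y)\,dx=a(\alpha,y\times v)+2\int\psi^2\nabla\alpha\cdot(v\times\nabla y)\,dx .$$

By (3) and (7), it is at most $C\|v\|_\infty D(\xi)^{1/2}\|y\|$. The third term is at most $C(\int qV_\xi\,d\mu)^{1/2}\|y\|$. Altogether,

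$$|\mathcal F_{sv}[y]|\le C(\delta D(\xi))^{1/2}\|y\| .$$

Since $\mathcal F_{vv}\ge c\|\cdot\|^2$, equation (15) gives (6). The theorem is proved.

## IV. Comparison of the couplings

Throughout this section $\delta\le c$. Polarization of (6) gives, for $i\ne j$ and every $\theta$,

$$|\partial_i\partial_jW+K_{ij}\cos(\theta_i-\theta_j)|\le C\delta\sqrt{k_ik_j}.\tag{16}$$

### A. The method of domain wall

The function $W$ is even and $2\pi$-periodic, so each $\theta\in\{0,\pi\}^N$ is a critical point. By uniqueness, the corresponding $u_\theta$ is real. Hence all $2^N$ sign patterns are realized by saddle point solutions. By (12), these are stable against real perturbations. By (5), their free energies are

$$F_\sigma-F_0=[1+O(C\delta)]\sum_{i<j,\ \sigma_i\ne\sigma_j}2K_{ij}.$$

The error is relative to the energy of the wall itself, however small that energy is.

The DW coupling is $K^{(D)}_{ij}=(f_i+f_j-f_{ij})/2$, where each $f$ is the cost of reversing the indicated blocks. Equivalently,

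$$K_{ij}^{(D)}=-\tfrac12\int_0^\pi\!\!\int_0^\pi\partial_i\partial_jW\,d\theta_i\,d\theta_j,$$

with the other phases equal to zero. Equation (16) then gives

$$|K^{(D)}_{ij}-2K_{ij}|\le C\delta\sqrt{k_ik_j}.$$

### B. Gauss approximation

At a real solution, the real and imaginary fluctuations decouple. Then $\frac12W''[\xi,\xi]$ is the least Gaussian energy of an imaginary fluctuation that turns the blocks by the angles $\xi_i$. The associated couplings are $K^{(G)}_{ij}=-2\sigma_i\sigma_j\,\partial_i\partial_jW$. By (16), they equal $2K_{ij}$ within $C\delta\sqrt{k_ik_j}$, around the ground state and around every excited state above.

Reference [3] uses a spectral truncation instead. For the ground state it has the same limit, as we now show.

Let $\Lambda_1\le\Lambda_2\le\cdots$ be the eigenvalues of $-\Delta+t+\psi^2$. They are the eigenvalues of the form $a$ in $L^2(\psi^2dx)$. Let $\Pi$ project on the first $N$ modes of this form. Partition $\Omega$ into blocks $B_i\supset A_i$, and put $\hat h=h_i$ on $B_i$. We assume that $\hat h$ is bounded below; choosing $B_i$ where $h_i$ is largest gives $\hat h\ge1/N$. With $\beta=\sum_i\xi_i1_{B_i}$, the matrix of [3] is defined by

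$$\sum_{i,j}J_{ij}\xi_i\xi_j=\tfrac12a(\Pi\beta,\Pi\beta).$$

Put $\tau=\psi_*^2\|G(\psi^{-2}\hat h^{-1})\|_\infty\ge\frac12$. If $\delta\tau\le c$, then

$$\frac{\Lambda_N}{\Lambda_{N+1}}\le C\delta\tau,\qquad\Big|2\sum_{i,j}J_{ij}\xi_i\xi_j-D(\xi)\Big|\le C(\delta\tau)^{1/2}D(\xi).\tag{17}$$

Indeed, the min-max principle on the span of the $h_i$, together with (d), gives $\Lambda_N\le C\delta\psi_*^2$. On functions with zero core means, (a) and (b) give $\Lambda_{N+1}\ge c\psi_*^2/\tau$.

For $y=(1-\Pi)h_\xi$ we therefore have $\|y\|^2\le C\tau\,a(y,y)$. Since $a(y,y)=a(h_\xi,y)$, equations (3) and (7) give $a(y,y)\le C\delta\tau D(\xi)$.

Finally, $|\beta-h_\xi|^2\le V_\xi/\hat h$. By (c), the $a$-energy of $\Pi(\beta-h_\xi)$ is at most

$$\Lambda_N\int\psi^2V_\xi\,\hat h^{-1}dx\le C\delta\tau D(\xi).$$

The triangle inequality completes the proof of (17).

## V. Random wells

We now verify the hypothesis of the theorem. Consider convex wells of diameter at most $\ell$, in which $|t|\le t_1$. Each well contains a ball of radius $r_0$ on which $t\le-t_0$, where $t_0$ exceeds the lowest Dirichlet eigenvalue of that ball. Outside the wells let $\kappa^2\le t\le t_1\kappa^2$, with $\kappa\ge1$.

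Let the distances between wells, including periodic images, be at least $R\ge1$, with $\kappa R\ge10$. Positions, shapes and depths are otherwise arbitrary. As cores we take the closed $1/\kappa$-neighborhoods of the wells.

In this section constants depend only on $\ell,r_0,t_0,t_1$. We write $X\lesssim Y$ for $X\le C\kappa^pY$, with such constants $C$ and $p$.

**Proposition.** *For every such configuration, $\gamma\gtrsim1$ and $\delta\lesssim Re^{-\kappa R}$.*

The theorem thus applies, uniformly in the volume, when $R\to\infty$ or $\kappa\to\infty$. The second limit includes the chain and the square lattice of [3] with $t_w=-30$ and large barrier height $t_b=\kappa^2$.

*Proof. Bounds on the ground state.* The maximum principle gives $\psi_*^2\le t_1$. A fixed multiple of the Dirichlet eigenfunction of the inscribed ball is a subsolution. So $\psi\ge c$ on the concentric ball of radius $r_0/2$.

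Let $U_i$ be the $4/\kappa$-neighborhood of well $i$. By convexity, any two points of $U_i$ are joined by a chain of $O(1+\ln\kappa)$ overlapping balls of successively comparable radii. Each ball either lies, with its double, inside the well, or has radius of order $1/\kappa$. On each ball, $|t|+3\psi^2$ times the squared radius is bounded. The weak Harnack inequality along the chain gives $\psi\gtrsim1$ on $U_i$. In particular $\mu_i\gtrsim1$.

*Decay.* Outside the cores, $\chi_i=\psi h_i$ solves $(-\Delta+t+\psi^2)\chi_i=0$. The distance to a convex set is convex, so $e^{-\kappa\,\mathrm{dist}(x,A_i)}$ is a supersolution there. Summing over periodic images $\tilde A_i$, we get

$$\chi_i(x)\le\psi_*\sum_{\tilde A_i}e^{-\kappa\,\mathrm{dist}(x,\tilde A_i)}.\tag{18}$$

Hence $\int h_i\,d\mu\le C$.

At most $Cn^d$ cores lie within distance $nR$ of a point. The distances from a point to two different cores add up to at least $R-2/\kappa$. Separating the nearest core from the others in the sums, we obtain

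$$\psi^2q=\sum_{i\ne j}\chi_i\chi_j\le Ce^{-\kappa R},\qquad\psi(1-h_i)\le Ce^{-\kappa R}\ \text{ on }U_i.\tag{19}$$

*The term $Gq$.* For $0<b\le2$, equation (1) gives

$$\mathcal L(-\psi^b/b)=(b+1)\psi^{b-4}|\nabla\psi|^2+(t+\psi^2)\psi^{b-2}\ge t\,\psi^{b-2}.\tag{20}$$

We have $t\ge1$ outside the wells and $\psi\gtrsim1$ inside them. So for some $M\lesssim1$, the maximum principle gives

$$G\psi^{b-2}\le M+\frac{\psi_*^b-\psi^b}{b},\qquad G\psi^{-2}\le M+\ln\frac{\psi_*}{\psi},\tag{21}$$

the second bound being the limit $b\to0$. By (19) and $q\le1$,

$$q\le(Ce^{-\kappa R})^{1-b/2}\psi^{b-2}.$$

The choice $b=1/(\kappa R)$ yields $\|Gq\|_\infty\lesssim Re^{-\kappa R}$.

*The term $G\nu$.* Let $\eta_i$ be a smooth cutoff, equal to 1 within $2/\kappa$ of well $i$ and to 0 beyond $3/\kappa$. Put $y=\sum_i\eta_i(1-h_i)\ge0$. Then $\mathcal Ly=-\nu+f$, with $f$ supported where the cutoffs vary.

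Equation (19) and interior gradient estimates for $\psi$ and $\psi(1-h_i)$ give $|f|+y\lesssim e^{-\kappa R}$. Hence

$$G\nu=-y+G(f+2y)\lesssim e^{-\kappa R}.\tag{22}$$

*The constant $\gamma$.* The product $\psi(x)G(x,x')\psi(x')$ is the Green function of $-\Delta+t+3\psi^2$. It dominates that of $-\Delta+C\kappa^2$, so it is $\gtrsim1$ for $|x-x'|\le1/\kappa$. The Harnack chains then give $G\gtrsim1$ on $A_i\times A_i$.

Let $e_i$ have the same values on the cores as $h_i$, and solve $(\mathcal L+2)e_i=0$ outside them. The maximum principle gives $p_i\gtrsim e_i$. By (20) with $b=2$, the function $\exp(\psi^2-\psi_*^2)\le1$ is a subsolution of $\mathcal L+2$ outside the cores. Thus $\sum_ie_i\ge e^{-t_1}$, and so $\sum_ip_i\gtrsim1$. Together with the bounds on $\mu_i$ and $\int h_i\,d\mu$, this proves $\gamma\gtrsim1$. ∎

For a fixed array of wells, Harnack's inequality gives $\ln(\psi_*/\min\psi)\le C_\Omega\kappa$. By (21), $\tau$ grows at most like a power of $\kappa$ when $\hat h\ge1/N$. So (17) also applies as $t_b\to\infty$.

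## VI. One-dimensional case

### A. Unstable modes

On a ring with $N\ge3$ blocks, only neighbors have nonzero conductance. Label the bonds by $b$, and consider a real solution with $n$ walls. Put $s_b=-1$ on walls and $s_b=1$ on the other bonds. Let $x_b$ be the differences of the angles $\xi_i$, so that $\sum_bx_b=0$. By (6), $W''$ lies between the two forms

$$\sum_bK_b(s_b\pm C\delta)\,x_b^2 .$$

Consider a nondegenerate form $\sum_bc_bx_b^2$ with $n$ negative coefficients. The hyperplane $\sum_bx_b=0$ is orthogonal, for this form, to the vector $(1/c_b)$. On the hyperplane the form therefore has $n$ negative directions if $\sum_b1/c_b>0$, and $n-1$ if this sum is negative.

Suppose that $|\sum_bs_b/K_b|>C\delta\sum_b1/K_b$. By part (iii) of the theorem, the solution then has exactly $n$ or $n-1$ unstable modes, according as $\sum_bs_b/K_b$ is positive or negative. Its only zero mode is the global rotation. For seven equal bonds and one reversed block there are two unstable modes, as observed in [3].

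### B. The leading correction

Take $N\ge3$ identical wells of constant depth as in Section V, separated by barriers $t=\kappa^2$ of equal width $R$. Fix $N$ and $\kappa$, and let $R\to\infty$.

In a barrier, $\psi''=(\kappa^2+\psi^2)\psi$, and $\psi'=0$ at the midpoint. Hence $|\psi'/\psi|\le\kappa+\psi^2/(4\kappa)$. Combined with (18), this shows that $\psi$ is comparable to $e^{-\kappa\,\mathrm{dist}}$, the distance being taken to the nearest well. The coupling across the gap between two cores is therefore

$$K=\Big(\int_{\rm gap}\psi^{-2}dx\Big)^{-1}\asymp e^{-\kappa R}.$$

In that gap, $V_\sigma=2h_ih_{i+1}(1-\cos\theta_b)$, where $\theta_b=\theta_{i+1}-\theta_i$. Moreover $|E'(h)[y]|\le2\int|y|\,d(\nu+q)$. Equations (19), (21) and (22) then give

$$\|E'(h)\|_*^2\le C\int G\nu\,d\nu+C\int q\,Gq\,d\mu\le CK^2\Big[1+\int\psi^2\Big(1+\ln\frac{\psi_*}\psi\Big)dx\Big]=O(K^2).$$

Thus (13) becomes, uniformly in the angles,

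$$W=\sum_b\big[K(1-\cos\theta_b)+B(1-\cos\theta_b)^2\big]+O(K^2),\qquad B=\int_{\rm gap}\chi_i^2\chi_{i+1}^2\,dx .$$

The Wronskian of $\chi_i$ and $\chi_{i+1}$ is $K$. So $\chi_i\chi_{i+1}/K$ is the diagonal of the Dirichlet Green function of $-\partial_x^2+\kappa^2+\psi^2$ in the gap. It is at most $1/(2\kappa)$.

At distance more than $2L$ from the ends of the gap, comparison with an interval of length $2L$ bounds it below by $\tanh(\kappa_LL)/(2\kappa_L)$, where $\kappa_L^2=\kappa^2+Ce^{-2\kappa L}$. Letting $R\to\infty$ and then $L\to\infty$, we obtain

$$B=[1+o(1)]\,\frac{K^2R}{4\kappa^2}.$$

For neighboring blocks it follows that $K^{(D)}=2K+4B+O(K^2)$.

At the ground state, $v=0$ and $\dot g_0=0$ in (15). Then $\mathcal F_{ss}=0$, and only the first term of $\mathcal F_{sv}$ survives. Its bound (7) holds with $\delta$ replaced by $\|G\nu\|_\infty=O(K)$. Hence $K^{(G)}=2K+O(K^2)$, and

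$$\frac{K^{(D)}}{K^{(G)}}-1=[1+o(1)]\,\frac{KR}{2\kappa^2}=[1+o(1)]\,\frac{K\ln(1/K)}{2\kappa^3}.\tag{23}$$

The DW coupling exceeds the ground state Gauss coupling by a relative amount of order $Re^{-\kappa R}$. Consequently the factor $\delta$ in (5) and (6) cannot be replaced by $o(\delta)$, and the dependence on $R$ in the Proposition is optimal.

## VII. Summary

For the XY-type LGW Hamiltonian with weakly linked blocks we have shown the following.

(1) The free energy of the block phases is an XY Hamiltonian at all angles. Its couplings are the conductances between the cores in a medium of conductivity $\psi^2$. The relative error is $O(\delta)$, uniformly in the number of blocks.

(2) The saddle point solutions of block type, real or complex, are exactly the critical points of this free energy, with the same number of unstable modes.

(3) The DW and Gauss methods approximate the same couplings. For separated wells the error is $O(Re^{-\kappa R})$. In a chain their leading difference is (23), and it comes from a positive biquadratic term.

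The result is a saddle point statement: the modes other than the block phases are minimized over, and their thermal entropy is not included. The bound on an individual coupling is relative to $\sqrt{k_ik_j}$. We have not evaluated the constants, so we do not claim that the particular barrier heights tabulated in [3] satisfy the smallness condition.
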